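\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{ytableau}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\both}{{\nwarrow\!\!\!\!\!\nearrow}}
\newcommand{\e}{\operatorname{E}}
\newcommand{\asym}{\mathbf{ASym}}

\title[A short proof of the ASM-DPP relation]{Alternating sign matrices and descending plane partitions: a short proof for $n+3$ pairs of statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and Schreier-Aigner extended alternating sign matrices to arrowed monotone triangles, and descending plane partitions to certain set-valued plane partitions, and they proved that $n+3$ statistics on the former have the same joint distribution as $n+3$ statistics on the latter. We give a short proof of this theorem, and of their operator formula along the way. The main new step is a telescoping sum. It shows that a single multiplication by a Vandermonde matrix turns the lattice path matrix of the plane partitions into the matrix that arises from the triangles. No Jacobi-Trudi-type determinant, matrix inversion or identity between symmetric functions is needed, and the only result used without proof is the Lindstr\"om-Gessel-Viennot lemma.
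\end{abstract}

\maketitle

\section{Introduction}

A square matrix over $\{0,1,-1\}$ is an \emph{alternating sign matrix} (ASM) if the non-zero entries of every row and of every column read $1,-1,1,\ldots,-1,1$. A \emph{descending plane partition} (DPP) is a shifted array of positive integers, weakly decreasing in rows and strictly decreasing in columns, in which the first part of every row exceeds the length of that row but does not exceed the length of the row above it, if there is one. Andrews \cite{And79} proved that there are
\[
\prod_{i=0}^{n-1} \frac{(3i+1)!}{(n+i)!}
\]
DPPs with parts at most $n$, and Zeilberger \cite{Zei96}, followed by Kuperberg \cite{Kup96}, proved that the same product counts $n\times n$ ASMs. Mills, Robbins and Rumsey \cite{MRR83} conjectured a refinement of this coincidence by three pairs of statistics. Behrend, Di Francesco and Zinn-Justin established it \cite{BDZ12} and then found a fourth pair \cite{BDZ13}.

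Fischer and Schreier-Aigner \cite{FSA23} went from four pairs to $n+3$ pairs by enlarging both families of objects. The equinumerosity of ASMs and DPPs is recovered from their theorem as a $(-1)$-enumeration. Their proof first establishes an operator formula for the ASM-side and rewrites it as a bialternant. It then takes a long computation to get to the DPP-side \cite[Sections~7.3--7.5]{FSA23}. The bialternant is converted into a Jacobi-Trudi-type determinant that involves complete homogeneous symmetric functions of positive and negative degree, the underlying matrix is split into two summands, the inverse of one summand is found as a product of four matrices, and these are multiplied onto the other summand until lattice paths can be recognized.

The polynomials in question have since been studied from several angles. There is an analogue of the theorem for vertically symmetric ASMs \cite{FH}, a Schur expansion in terms of totally symmetric plane partitions \cite{FSA24} with further determinantal formulas \cite{HSA26}, and a connection to the higher spin six-vertex model \cite{FG26}. A concise proof of the lemma that produces the bialternant is available \cite[Lemma~3.2]{FH}, see also \cite{FR26}. However, we are not aware of a shorter passage from the bialternant to the plane partitions of \cite{FSA23}.

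The purpose of this paper is to show that this passage needs only one telescoping sum (Lemma~\ref{key}), provided that it is taken in the opposite direction. We also shorten the proof of the operator formula to a computation with finite geometric series. Together, this gives a self-contained proof of both main results of \cite{FSA23}, with all $n+3$ variables.

\section{Main definitions and main results}
\label{sectmain}

The definitions and the two theorems of this section are due to Fischer and Schreier-Aigner \cite[Section~2]{FSA23}.

A \emph{monotone triangle} with $n$ rows is an array of integers $(m_{i,j})_{1\le j\le i\le n}$ with $m_{i,j}<m_{i,j+1}$ and $m_{i+1,j}\le m_{i,j}\le m_{i+1,j+1}$. The rows are drawn centered, so that $m_{i-1,j-1}$ and $m_{i-1,j}$, if they exist, are the northwest-neighbor and the northeast-neighbor of $m_{i,j}$. The triangles with bottom row $1,2,\ldots,n$ encode $n\times n$ ASMs.

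\begin{definition}
An \emph{arrowed monotone triangle} (AMT) is obtained from a monotone triangle by giving every entry one of the three decorations $\nwarrow$, $\nearrow$, $\both$, in such a way that no arrow points from an entry to a neighbor of the same value. An entry in row $i$ has weight $vX_i^{-1}$, $uX_i$ or $w$ if its decoration is $\nwarrow$, $\nearrow$ or $\both$, respectively. The weight of the AMT is the product of the weights of its entries, multiplied by
\[
\prod_{i=1}^n X_i^{\sum_{j=1}^{i} m_{i,j}-\sum_{j=1}^{i-1} m_{i-1,j}}.
\]
\end{definition}

We write $\alpha(k_1,\ldots,k_n)$ for the sum of the weights of all AMTs with bottom row $k_1,\ldots,k_n$. Moreover, we set
\[
\Delta_n=\prod_{1\le p<q\le n}(X_q-X_p),\qquad
\asym_n[f]=\sum_{\sigma\in\mathcal S_n}\sgn\sigma\cdot f(X_{\sigma(1)},\ldots,X_{\sigma(n)}),
\]
and use the bialternant formula $s_{(k_n,\ldots,k_1)}=\Delta_n^{-1}\asym_n\big[\prod_{i=1}^n X_i^{k_i+i-1}\big]$ to define Schur polynomials for all integers $k_1,\ldots,k_n$. The operator $\e_{k}$ replaces $k$ by $k+1$.

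\begin{theorem}[{\cite[Theorem~2.2]{FSA23}}]
\label{main1}
For integers $k_1<\ldots<k_n$, we have
\begin{multline*}
\alpha(k_1,\ldots,k_n)=\prod_{i=1}^{n}(uX_i+vX_i^{-1}+w)\\
\times\prod_{1\le p<q\le n}\left(u\e_{k_p}+v\e_{k_q}^{-1}+w\e_{k_p}\e_{k_q}^{-1}\right)s_{(k_n,\ldots,k_1)}(X_1,\ldots,X_n).
\end{multline*}
\end{theorem}

We turn to the DPP-side. The \emph{$c$-th hook} of a partition consists of the diagonal cell $(c,c)$, the $a_c$ cells to its right and the $b_c$ cells below it. The partition is \emph{near-balanced} if $a_c\in\{b_c,b_c+1\}$ for all diagonal cells $(c,c)$.

\begin{definition}
\label{PP}
A \emph{set-valued near-balanced column strict plane partition} (SBCSPP) of order $n$ assigns a non-empty subset of $\{1,\ldots,n\}$ to every cell of a near-balanced partition, subject to the following rules.
\begin{enumerate}
\item Cells strictly above the diagonal receive singletons.
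\item The maximum of a cell is at least the maximum of its right neighbor.
\item The minimum of a cell is greater than the maximum of its bottom neighbor.
\end{enumerate}
The elements of the sets are the \emph{entries}. The weight of the SBCSPP is
\[
v^{\binom{n+1}{2}}\cdot w^{\#\{c\,:\,a_c=b_c\}}\cdot w^{\#\,\mathrm{entries}-\#\,\mathrm{cells}},
\]
multiplied by $uX_m$ for every entry $m$ strictly above the diagonal and by $v^{-1}X_m$ for every other entry $m$.
\end{definition}

For instance, the following SBCSPP of order $4$ has weight $u^3v^5w^2X_1^2X_2^2X_3^2X_4^2$.
\begin{equation}
\label{example}
\ytableausetup{boxsize=1.8em,centertableaux}
\begin{ytableau}
4 & 4 & 3 & 1\\
3,2 & 2\\
1
\end{ytableau}
\end{equation}
On either side, the $n+3$ statistics are the exponents of $u,v,w,X_1,\ldots,X_n$.

\begin{theorem}[{\cite[Theorem~2.6]{FSA23}}]
\label{main2}
For every $n\ge1$, the sum of the weights of all SBCSPPs of order $n$ is $\alpha(1,2,\ldots,n)$.
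\end{theorem}

For $n=2$, there are $18$ objects of each kind, and both generating functions are
\[
(uX_1^2+wX_1+v)(uX_2^2+wX_2+v)(uX_1X_2+v).
\]

\subsection*{The ideas behind the proof, and their origins}

We keep three intermediate objects from \cite{FSA23}: an antisymmetrizer, a bialternant and, up to a change of coordinates, a family of lattice paths. What we simplify is the way in which they are connected.
\begin{enumerate}
\item On the DPP-side, we never compute an individual entry of the lattice path matrix. The generating function of all entries telescopes to a difference of two terms, and the complicated term has $n$ evident zeros. Evaluating at these zeros is the same as multiplying by a Vandermonde matrix, and the result is the bialternant. Generating functions of matrix entries were used before to compare ASM and DPP determinants in \cite{BDZ12}, in the setting of three statistics.
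\item On the ASM-side, we run the induction on monomials inside the antisymmetrizer, where all sums are geometric series. The cancellation that makes the induction work is the one behind \cite{Fis06,Fis10} and \cite[Section~5]{FSA23}, and in this form it is familiar from the coordinate Bethe ansatz for square ice \cite{Lie67}. The gain is that Jacobi-Trudi determinants and difference operators disappear, and that we land directly on the expression that is needed afterwards.
\end{enumerate}

\subsection*{Outline}
In Section~\ref{dpp}, we express the generating function of SBCSPPs as a lattice path determinant. Theorem~\ref{main1} is proved in Section~\ref{asm}, and Theorem~\ref{main2} in Section~\ref{final}.

\section{Lattice paths on the DPP-side}
\label{dpp}

We encode each hook by a path, as in Stembridge's proof of the Giambelli formula \cite{Ste90}. The model is that of \cite[Section~4]{FSA23}, with its left half sheared so that all paths start and end on the $x$-axis. For $1\le m\le n$, we allow the following steps.
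\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}\hline
region & name & step & weight\\ \hline
$x<0$ & up-step & $(x,m-1)\to(x,m)$ & $1+v^{-1}wX_m$\\
$x<0$ & diagonal step & $(x,m-1)\to(x+1,m)$ & $v^{-1}X_m$\\ \hline
$x\ge0$ & right-step & $(x,m)\to(x+1,m)$ & $uX_m$\\
$x\ge0$ & down-step & $(x,m)\to(x,m-1)$ & $1$\\
$x\ge0$ & exit step & $(x,1)\to(x+1,0)$ & $w$\\ \hline
\end{tabular}
\end{center}
They form an acyclic directed graph that is drawn without crossings in the half-plane $y\ge 0$. The weight of a path, or of a family of paths, is the product of the weights of its steps. Let $M_{i,j}$ be the generating function of paths from $A_i=(-i,0)$ to $E_j=(j,0)$, and let $M=(M_{i,j})_{1\le i,j\le n}$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\draw[gray!40] (-4,0) grid (4,4);
\draw[dashed] (0,0) -- (0,4.5);
\draw[very thick] (-3,0)--(-2,1)--(-2,2)--(0,4)--(1,4)--(1,3)--(2,3)--(2,1)--(3,1)--(3,0);
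\draw[very thick] (-1,0)--(-1,1)--(0,2)--(0,1)--(1,0);
\foreach \i in {1,2,3,4}{
 \fill (-\i,0) circle (2.5pt) node[below] {$A_{\i}$};
 \fill (\i,0) circle (2.5pt) node[below] {$E_{\i}$};
 \node at (-4.5,\i) {$\i$};}
\end{tikzpicture}
\caption{\label{paths} The paths associated with the two hooks of \eqref{example}.}
\end{figure}

\begin{prop}
\label{lgv}
The generating function of SBCSPPs of order $n$ is $v^{\binom{n+1}{2}}\det(I+M)$, where $I$ is the $n\times n$ identity matrix.
\end{prop}

\begin{proof}
Keeping only the maximum in each cell of an SBCSPP leaves an ordinary column strict plane partition (rows decrease weakly, columns strictly) of near-balanced shape. Read downwards and to the right from its diagonal cell, a hook of this plane partition is a pair of sequences
\[
n\ge\beta_0>\beta_1>\ldots>\beta_b\ge1,\qquad \beta_0=\rho_0\ge\rho_1\ge\ldots\ge\rho_a\ge1,\qquad a\in\{b,b+1\}.
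\]
For fixed $b$, such hooks correspond bijectively to paths from $A_{b+1}$ to $E_{b+1}$: the diagonal steps end at the heights $\beta_b,\ldots,\beta_0$, the right-steps lie at the heights $\rho_1,\ldots,\rho_a$, and the last step, which starts at $(a,1)$, is an exit step if $a=b$ and a down-step if $a=b+1$. See Figure~\ref{paths}. We set $\beta_{b+1}=0$ and $\rho_{a+1}=1$.

The discarded entries of this hook form an arbitrary subset of $\{1,\ldots,\beta_0\}\setminus\{\beta_0,\ldots,\beta_b\}$, independently of the other hooks. Indeed, a number $m$ with $\beta_{h+1}<m<\beta_h$ can be added as a non-maximal entry to the cell of $\beta_h$, and to no other cell of the hook. Doing so multiplies the weight by $v^{-1}wX_m$, and these numbers $m$ are exactly the heights at which the up-steps end. Hence the SBCSPPs with prescribed maxima have total weight $v^{\binom{n+1}{2}}$ times the weight of the associated family of paths.

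Next we determine which families occur. Apart from its end point, the path above consists of the points
\[
(-h,y)\text{ with }\beta_h\le y<\beta_{h-1}\ \ (1\le h\le b+1),\qquad
(h,y)\text{ with }\rho_{h+1}\le y\le\rho_h\ \ (0\le h\le a).
\]
Consider a second hook, written with primes, with $b'<b$ and thus $a'\le a$. By planarity, its path avoids the first path if and only if it stays strictly below it. This fails if $a'=a$, because then both paths contain $(a,1)$. So the paths are disjoint if and only if
\[
a'<a,\qquad \beta'_{h-1}\le\beta_h\ \ (1\le h\le b'+1),\qquad \rho'_h<\rho_{h+1}\ \ (0\le h\le a').
\]
If the two hooks are placed at $(c,c)$ and $(c+1,c+1)$, then $\beta_h$ is the left neighbor of $\beta'_{h-1}$ and $\rho_{h+1}$ is the top neighbor of $\rho'_h$. The inequalities are therefore precisely the conditions on the shape, the rows and the columns for two consecutive hooks. Since staying strictly below is transitive, the families that occur are precisely the vertex-disjoint families of paths $A_i\to E_i$, $i\in S$, where $S$ is any subset of $\{1,\ldots,n\}$.

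The Lindstr\"om-Gessel-Viennot lemma \cite{Lin73,GV85} states that $\det(M_{i,j})_{i,j\in S}$ is the sum, over all permutations $\sigma$ of $S$, of $\sgn\sigma$ times the generating function of vertex-disjoint families of paths $A_i\to E_{\sigma(i)}$, $i \in S$. Disjoint paths are nested here, so only the identity contributes. Finally, the sum of all principal minors of $M$ is $\det(I+M)$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}
\label{asm}

We encode the decorations $\nwarrow$, $\nearrow$, $\both$ by the pairs $(s,t)=(1,0)$, $(0,1)$, $(1,1)$ and let $\omega(s,t)$ be $v$, $u$, $w$, respectively. Define
\begin{gather*}
F(x,y)=\sum_{(s,t)}\omega(s,t)\,x^ty^{-s}=ux+vy^{-1}+wxy^{-1},\\
\phi_k(X_1,\ldots,X_n)=\prod_{1\le p\le q\le n}F(X_p,X_q)\prod_{i=1}^nX_i^{k_i+i-1}.
\end{gather*}
The operator $\e_{k_p}$ multiplies $\prod_i X_i^{k_i+i-1}$ by $X_p$, and $\prod_i F(X_i,X_i)$ is symmetric. Thus Theorem~\ref{main1} asserts that
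\begin{equation}
\label{asymformula}
\Delta_n\,\alpha(k_1,\ldots,k_n)=\asym_n[\phi_k].
\end{equation}

We use induction on $n$. For $n=1$, both sides are $F(X_1,X_1)X_1^{k_1}$. Let $n\ge2$ and write $z=X_n$. If the entries $k_i$ of the bottom row carry the decorations $(s_i,t_i)$, then the row above is any sequence $l_1,\ldots,l_{n-1}$ with $k_i+t_i\le l_i\le k_{i+1}-s_{i+1}$. Such a sequence is automatically strictly increasing, since $s_i+t_i\ge1$. Therefore
\begin{equation}
\label{recursion}
\alpha(k_1,\ldots,k_n)=\sum_{(s_1,t_1),\ldots,(s_n,t_n)}\ \prod_{i=1}^n\omega(s_i,t_i)z^{k_i+t_i-s_i}\sum_{l_1,\ldots,l_{n-1}}\frac{\alpha(l_1,\ldots,l_{n-1})}{z^{l_1+\ldots+l_{n-1}}}.
\end{equation}
We multiply by $\Delta_n=\Delta_{n-1}\prod_{i<n}(z-X_i)$, apply the induction hypothesis, and move the sums and the symmetric factor $\prod_{i<n}(z-X_i)$ inside $\asym_{n-1}$. With $\kappa_i=k_i+i-1$, the sum over $l_i$ becomes
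\begin{equation}
\label{geometric}
(z-X_i)\sum_{l=k_i+t_i}^{k_{i+1}-s_{i+1}}X_i^{l+i-1}z^{-l}
=\underbrace{X_i^{\kappa_i+t_i}z^{1-k_i-t_i}}_{L_i}+\underbrace{\big(-X_i^{\kappa_{i+1}-s_{i+1}}z^{s_{i+1}-k_{i+1}}\big)}_{R_i}.
\end{equation}
This is also true if the range is empty, as $k_i<k_{i+1}$ then forces the upper limit to be exactly one less than the lower limit. Setting $P=\prod_{1\le p\le q<n}F(X_p,X_q)$, we arrive at
\[
\Delta_n\,\alpha(k_1,\ldots,k_n)=\asym_{n-1}\Bigg[P\sum_{(s_1,t_1),\ldots,(s_n,t_n)}\ \prod_{i=1}^n\omega(s_i,t_i)z^{k_i+t_i-s_i}\prod_{i=1}^{n-1}(L_i+R_i)\Bigg].
\]

Expand the last product by choosing $L_i$ or $R_i$ for each $i$. The only such factors that depend on $(s_i,t_i)$ are $R_{i-1}$ and $L_i$. For a fixed choice, the sum over the decorations is therefore a product of $n$ factors, the $i$-th of which is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
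\begin{tabular}{|c|c|}\hline
chosen among $R_{i-1},L_i$ & sum over $(s_i,t_i)$\\ \hline
neither & $z^{k_i}F(z,z)$\\
only $L_i$ & $z\,X_i^{\kappa_i}F(X_i,z)$\\
only $R_{i-1}$ & $-X_{i-1}^{\kappa_i}F(z,X_{i-1})$\\
both & $-z^{1-k_i}(X_{i-1}X_i)^{\kappa_i}F(X_i,X_{i-1})$\\ \hline
\end{tabular}
\end{center}
In the last case, $X_{i-1}$ and $X_i$ appear in none of the other $n-1$ factors, and $P\cdot F(X_i,X_{i-1})$ is symmetric in these two variables. Such a term is annihilated by $\asym_{n-1}$. The remaining choices are $L_1\cdots L_{r-1}R_r\cdots R_{n-1}$ for $1\le r\le n$. Multiplying their factors from the table, and using $z^{r-1}z^{k_r}=z^{\kappa_r}$, we obtain
\[
\Delta_n\,\alpha(k_1,\ldots,k_n)=\asym_{n-1}\Bigg[\sum_{r=1}^n(-1)^{n-r}\phi_k(X_1,\ldots,X_{r-1},z,X_r,\ldots,X_{n-1})\Bigg].
\]
This is $\asym_n[\phi_k]$, with the permutations grouped by the position $r$ of $z=X_n$. \qed

\begin{remark}
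With the convention $\sum_{l=a}^b=-\sum_{l=b+1}^{a-1}$ for $b<a-1$, identity \eqref{geometric} holds for all limits of summation. The same computation then solves \eqref{recursion} for every $(k_1,\ldots,k_n)\in\mathbb Z^n$ and every finitely supported weight $\omega$ on $\mathbb Z^2$. So it also proves the signed extensions \cite[Theorems~3.2 and~6.1]{FSA23}, which are not needed here.
\end{remark}

\section{From the bottom row $1,2,\ldots,n$ to SBCSPPs}
\label{final}

In this section, we prove Theorem~\ref{main2}. Let
\[
Y_k=uX_k,\qquad Z_k=-w-vX_k^{-1},\qquad f_j(x)=(x+w)x^{j-1}.
\]
We show that both generating functions are equal to the bialternant
\begin{equation}
\label{bialternant}
\frac{(X_1\cdots X_n)^n}{\Delta_n}\det_{1\le k,j\le n}\big(f_j(Y_k)-f_j(Z_k)\big).
\end{equation}

\subsection{From the triangles to the bialternant}

The following lemma is known, see \cite{AFKNT}, \cite[Lemma~7.1]{FSA23} and \cite[Lemma~3.2]{FH}. We include the argument for completeness and claim no novelty for it.

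\begin{lemma}
\label{asymdet}
Let $y_1,\ldots,y_n,z_1,\ldots,z_n$ be elements of a commutative ring, and let $g_j$ be a monic polynomial of degree $j$ over this ring for $1\le j\le n$. Then
\[
\det_{1\le k,j\le n}\big(g_j(y_k)-g_j(z_k)\big)=\sum_{\sigma\in\mathcal S_n}\sgn\sigma\prod_{1\le p\le q\le n}(y_{\sigma(q)}-z_{\sigma(p)}).
\]
\end{lemma}

\begin{proof}
The constant terms of the $g_j$ cancel, so column operations show that the determinant does not depend on the choice of the $g_j$. For $g_n(x)=\prod_{p=1}^n(x-z_p)$, the $k$-th entry of the last column is $\prod_{p=1}^n(y_k-z_p)$. Expand along this column. By induction on $n$, starting from the trivial case $n=0$, the $k$-th term is the part of the right-hand side with $\sigma(n)=k$.
\end{proof}

We have $F(X_p,X_q)=X_pX_q^{-1}(Y_q-Z_p)$ and $\prod_{p\le q}X_pX_q^{-1}=\prod_iX_i^{n+1-2i}$, so that
\[
\phi_{(1,2,\ldots,n)}=(X_1\cdots X_n)^n\prod_{1\le p\le q\le n}(Y_q-Z_p).
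\]
By \eqref{asymformula} and Lemma~\ref{asymdet}, it follows that $\alpha(1,2,\ldots,n)$ is equal to \eqref{bialternant}.

\subsection{From the lattice paths to the bialternant}

\begin{lemma}
\label{key}
For $1\le j,k\le n$, we have
\[
\sum_{i=1}^nZ_k^{i-1}M_{i,j}=v^{-1}X_k\,f_j(Y_k).
\]
\end{lemma}

\begin{proof}
We work with formal power series in $T$ and set
\[
Q_d=\prod_{m=1}^d\frac{1+v^{-1}(w+Z_k)X_m}{1-uX_mT}=\prod_{m=1}^d\frac{1-X_m/X_k}{1-uX_mT}.
\]
Note that $Q_0=1$, while $Q_n=0$ because of the factor with $m=k$.

Cut each path at the point $(0,d)$ where it first meets the $y$-axis. The first part has $d$ steps, the last of which is diagonal. Each of the other $d-1$ steps is an up-step or a diagonal step, and the path starts at $A_i$ if exactly $i-1$ of them are diagonal. In particular, $i\le d\le n$ holds automatically. Counted with the additional factor $Z_k^{i-1}$, the first parts thus have the generating function $v^{-1}X_d\prod_{m<d}\big(1+v^{-1}(w+Z_k)X_m\big)$. The generating function of the second parts, from $(0,d)$ to $E_j$, is the coefficient of $T^j$ in $(1+wT)\prod_{m\le d}(1-uX_mT)^{-1}$. Writing $\langle T^j\rangle$ for the extraction of this coefficient, we get
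\[
\sum_{i=1}^nZ_k^{i-1}M_{i,j}=v^{-1}\langle T^j\rangle\,(1+wT)\sum_{d=1}^n\frac{X_d\,Q_{d-1}}{1-uX_dT}.
\]
The sum over $d$ telescopes, since
\[
Q_{d-1}-Q_d=(X_k^{-1}-uT)\,\frac{X_d\,Q_{d-1}}{1-uX_dT}.
\]
Its value is $(Q_0-Q_n)/(X_k^{-1}-uT)=X_k/(1-Y_kT)$. The lemma follows from
\[
\langle T^j\rangle\frac{1+wT}{1-Y_kT}=(Y_k+w)Y_k^{j-1}=f_j(Y_k).\qedhere
\]
\end{proof}

Now let $V=(Z_k^{i-1})_{1\le k,i\le n}$. By Lemma~\ref{key} and $f_j(Z_k)=-vX_k^{-1}Z_k^{j-1}$, the entry $(k,j)$ of $V\cdot(I+M)$ is
\[
Z_k^{j-1}+v^{-1}X_kf_j(Y_k)=v^{-1}X_k\big(f_j(Y_k)-f_j(Z_k)\big).
\]
We take determinants and divide by the Vandermonde determinant
\[
\det V=\prod_{1\le p<q\le n}(Z_q-Z_p)=\frac{v^{\binom n2}\,\Delta_n}{(X_1\cdots X_n)^{n-1}}.
\]
This shows that $v^{\binom{n+1}{2}}\det(I+M)$ is equal to \eqref{bialternant} as well. In view of Proposition~\ref{lgv}, Theorem~\ref{main2} is proved. \qed

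\end{document}
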